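\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.3cm,top=3.3cm,right=2.3cm,bottom=2.7cm]{geometry}

\def\PB{{\widehat B}}
\def\wY{{\widetilde Y}}
\def\wK{{\widetilde K}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[Cohomological support loci and holomorphic forms]{Cohomological support loci and holomorphic forms on irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E05, 14D07, 14F17}
\keywords{cohomological support loci, generic vanishing, infinitesimal Torelli}

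\begin{abstract}
Zhi Jiang proved that $V^0(K_X)$ generates $\Pic^0(X)$ when $X$ is of general type and its Albanese fibers satisfy two conditions of Torelli type. We give a short proof of this theorem and of its version for higher direct images. The proof uses neither Hodge modules nor the Chen--Jiang decomposition.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the size of the cohomological support locus
$$V^0(K_X)=\{P\in\Pic^0(X)\mid H^0(X,K_X\otimes P)\neq 0\}$$
of a smooth complex projective variety $X$. A closed subset of an abelian variety will be said to \emph{generate} it if the translates through the origin of its irreducible components do. The subset itself is then a set of generators of the group as well.

Let $F$ be a connected component of a general fiber of the Albanese morphism of $X$. When $\dim F\leq 1$, no condition on $F$ is needed.

\begin{theo}[J.A.Chen--Hacon \cite{CH}; Jiang--Sun \cite{JS}]\label{low}
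If $X$ is of general type and $\dim F\leq 1$, then $V^0(K_X)$ generates $\Pic^0(X)$.
\end{theo}

For fibers of arbitrary dimension, Jiang found the following criterion, which he then applied to pluricanonical maps.

\begin{theo}[Jiang {\cite[Theorem 1.3]{J}}]\label{main}
Let $X$ be of general type. Then $V^0(K_X)$ generates $\Pic^0(X)$, provided that
\begin{itemize}
\item[(C1)] $F$ has a smooth canonical model $V$, and cup product gives an injection
$$H^1(V,T_V)\rightarrow\Hom\big(H^0(V,K_V),H^1(V,\Omega_V^{\dim V-1})\big);$$
\item[(C2)] $H^0(F,K_F)$ is a nonzero faithful representation of $\Bir(F)$.
\end{itemize}
\end{theo}

The word ``nonzero'' is tacit in \cite{J}, and the conclusion requires it (see Remark \ref{nonzero}). Our purpose is to give a simpler proof of Theorem \ref{main} and of its general form \cite[Theorem 2.1]{J}, which is Theorem \ref{general} below.

The proof in \cite{J} first reduces to a morphism $h:Y\rightarrow K$, from a variety of general type to a simple abelian variety, whose support locus is finite. Two substantial steps follow. The decomposition theorem for Hodge modules of Pareschi, Popa and Schnell \cite{PPS} is combined with (C1) to show that $h$ is birationally isotrivial. The isotrivial case is then excluded by means of a Galois cover of the Stein factorization of $h$, whose isotypic sheaves are shown to be M-regular by the Chen--Jiang decomposition \cite{CJ,PPS}.

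We keep the idea of the first reduction and the way in which (C1) is used. The input for both of the remaining steps is now one statement, Lemma \ref{forms}: if the support locus is finite, then the canonical forms of a general fiber of $h$ extend to \emph{closed} forms on the pull-back of $Y$ to the universal cover of $K$. Because these forms are closed, (C1) makes the family isotrivial. Because they are single-valued on that cover, (C2) makes the monodromy factor through $\pi_1(K)$. So $Y$ is birationally a product after an isogeny, and cannot be of general type. We do not need $K$ to be simple or $h$ to have connected fibers, nor do we need to know that support loci consist of torsion translates of subtori.

The device behind Lemma \ref{forms} is to split a trivial quotient of a direct image by conjugating a cohomology class into a holomorphic form. It is due to Fujita \cite[Theorem 3.1]{F}, for fibrations over curves. The use of the Fourier--Mukai transform to describe a sheaf with finite support locus follows Hacon \cite[Corollary 3.2]{H}. The closest earlier work that avoids Hodge modules is Villadsen's proof \cite{Vi} of the Chen--Jiang decomposition, where a related splitting is obtained from canonical extensions of variations of Hodge structure.

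\section{The subgroup generated by $V^0(K_X)$}

\subsection{Standard facts}\label{facts}
For a coherent sheaf $\cF$ on an abelian variety $A$, we write
$$V^i(\cF)=\{P\in\Pic^0(A)\mid H^i(A,\cF\otimes P)\neq 0\}.$$
We call $\cF$ \emph{homogeneous} if all the sets $V^i(\cF)$ are finite. This property clearly passes to direct summands, and to quotients by homogeneous subsheaves. Besides duality and base change, we use the following results.

\begin{itemize}
\item[(A)] (Hacon \cite[Corollary 3.2 and the proof of Theorem 4.1]{H}.) If $X$ is smooth and projective and $f:X\rightarrow A$ is a morphism, then $V^i(R^jf_*\omega_X)\subset V^0(R^jf_*\omega_X)$ for all $i$ and $j$.

\item[(B)] (Mukai \cite[Theorem 2.2 and Example 2.9]{M}.) If $\cG\in D^b_{\rm coh}(A)$ and $H^*(A,\cG\otimes P)=0$ for all $P\in\Pic^0(A)$, then $\cG=0$. A homogeneous sheaf is the Fourier--Mukai transform of a sheaf of finite length, and hence is a successive extension of line bundles in $\Pic^0(A)$.

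\item[(C)] (Koll\'ar \cite[Theorem 3.1]{K2}.) For a surjective morphism $h:Y\rightarrow K$ of smooth projective varieties, $Rh_*\omega_Y\simeq\bigoplus_iR^ih_*\omega_Y[-i]$.

\item[(D)] (Hodge symmetry; see \cite{GL}.) Let $L$ be a unitary flat line bundle on a compact K\"ahler manifold $Y$, for instance an element of $\Pic^0(Y)$. Holomorphic forms with values in $L^{-1}$ are closed, and each class in $H^p(Y,L)$ is represented by the conjugate $\bar\eta$ of a form $\eta\in H^0(Y,\Omega_Y^p\otimes L^{-1})$.

\item[(E)] (Griffiths \cite[Chapter 10]{Vo}; Kodaira--Spencer \cite[\S 4.2]{Kod}.) Let $(Y_t)_{t\in U}$ be a smooth projective family of relative dimension $n$ over a smooth base, and let $v\in T_{U,t}$. The map $H^{n,j}(Y_t)\rightarrow H^{n-1,j+1}(Y_t)$ induced by the Gauss--Manin derivative $\nabla_v$ is cup product with the Kodaira--Spencer class of $v$. If all Kodaira--Spencer classes vanish and $h^1(Y_t,T_{Y_t})$ is constant, then the family is analytically locally trivial.
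\end{itemize}

\subsection{Extending canonical forms}
The next lemma requires no hypothesis on the fibers, which may be disconnected.

\begin{lemm}\label{forms}
Let $h:Y\rightarrow K$ be a surjective morphism from a smooth projective variety to an abelian variety, and let $n=\dim Y-\dim K$. Let $\wK$ be the universal cover of $K$ and put $\wY=Y\times_K\wK$. If $\cE=R^jh_*\omega_Y$ is homogeneous, then there are closed $(n,j)$-forms $\theta_1,\dots,\theta_r$ on $\wY$ whose classes restrict to a basis of $H^{n,j}$ on every smooth fiber of $\wY\rightarrow\wK$.
\end{lemm}

\begin{proof}
We may assume that $j\leq n$. Fix a generator $dz$ of $\omega_K$ and a K\"ahler form $\varphi$ on $Y$. At a regular value $t$ of $h$, the fiber of $\cE$ is $H^j(Y_t,K_{Y_t})=H^{n,j}(Y_t)$.

Let $P\in\Pic^0(K)$ and $\eta\in H^0(Y,\Omega_Y^{n-j}\otimes h^*P^{-1})$. The form $\eta\wedge\varphi^j\wedge h^*dz$ has a class in $H^j(Y,\omega_Y\otimes h^*P^{-1})$, and so defines a morphism
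$$s_\eta:P\rightarrow\cE,\qquad s_\eta(t)=[\eta\wedge\varphi^j|_{Y_t}].$$

We claim that \emph{for every surjection $\lambda:\cE\rightarrow P$, there is such a form $\eta$ with $\lambda\circ s_\eta\neq 0$.} By (C), $\lambda$ is induced by a morphism $Rh_*\omega_Y[j]\rightarrow P$. Grothendieck duality gives
$$\Hom(Rh_*\omega_Y[j],P)=\Hom(\omega_Y[j],\omega_Y\otimes h^*P[n])=H^{n-j}(Y,h^*P).$$
Thus $\lambda$ is cup product with a class in $H^{n-j}(Y,h^*P)$, followed by the trace map. By (D), this class is represented by $\bar\eta$ for some $\eta$ as above. At a regular value $t$ we therefore have, up to a nonzero constant,
$$\lambda_t(\xi)=\int_{Y_t}\xi\wedge\bar\eta\qquad\text{for }\xi\in H^{n,j}(Y_t).$$
Since $\lambda_t\neq0$, the form $\eta|_{Y_t}$ is not zero. Hence
$$\lambda_t(s_\eta(t))=\int_{Y_t}\eta\wedge\bar\eta\wedge\varphi^j\neq 0,$$
the integral being a nonzero multiple of the squared $L^2$-norm of $\eta|_{Y_t}$. This proves the claim.

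Now choose pairs $(P_1,\eta_1),\dots,(P_r,\eta_r)$, with $r\geq 0$ maximal, such that
$$s=(s_{\eta_1},\dots,s_{\eta_r}):P_1\oplus\dots\oplus P_r\rightarrow\cE$$
is injective. The cokernel of $s$ is homogeneous. If it were nonzero, (B) would give a surjection $\lambda:\cE\rightarrow P$ with $P\in\Pic^0(K)$ and $\lambda\circ s=0$. The pair $(P,\eta)$ given by the claim could then be added to the list. So $s$ is an isomorphism. Each $h^*P_i$ has a flat trivialization on $\wY$, in which $\theta_i=\eta_i\wedge\varphi^j$ becomes an ordinary form, closed by (D). These forms have the required property.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Theorem \ref{main} is the case of the next statement in which $j=0$ and $f$ is the Albanese morphism.

\begin{theo}[Jiang {\cite[Theorem 2.1]{J}}]\label{general}
Let $f:X\rightarrow A$ be a morphism from a smooth projective variety of general type to an abelian variety, and let $j\geq0$. Suppose that the connected components $F$ of a general fiber of $X\rightarrow f(X)$, of dimension $n$, have the following properties:
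\begin{itemize}
\item[(C1')] $F$ has a smooth canonical model $V$, and cup product gives an injection
$$H^1(V,T_V)\rightarrow\Hom\big(H^j(V,K_V),H^{j+1}(V,\Omega_V^{n-1})\big);$$
\item[(C2')] $H^j(F,K_F)$ is a nonzero faithful representation of $\Bir(F)$.
\end{itemize}
Then $V^0(R^jf_*\omega_X)$ generates $\Pic^0(A)$.
\end{theo}

\begin{proof}
Put $\cF=R^jf_*\omega_X$. The components of $V^0(\cF)$, translated through the origin, generate an abelian subvariety $\PB\subset\Pic^0(A)$. Let $q:A\rightarrow B$ be the dual quotient and $K$ its kernel. We must show that $\dim K=0$. The restriction map $\Pic^0(A)\rightarrow\Pic^0(K)$ is surjective with kernel $\PB$, so it sends $V^0(\cF)$ to a finite set $\Sigma$.

\medskip
\noindent{\bf Step 1. Restriction to a general fiber over $B$.}
\medskip

Let $b$ be a general point of $S=q(f(X))$, and $X_b$ the fiber of $X\rightarrow S$ over $b$. After translating $f$, we may assume that $b=0$, so that $f$ restricts to $f_b:X_b\rightarrow K$. Since $b$ is general, $X_b$ is smooth, the sheaf $\cF$ on $q^{-1}(S)$ is flat over $S$ near $b$, and $\cF|_K\simeq R^jf_{b*}\omega_{X_b}$.

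Take $P\in\Pic^0(A)$ with $P|_K\notin\Sigma$. By (A), we have $H^*(A,\cF\otimes P\otimes q^*Q)=0$ for all $Q\in\Pic^0(B)$. Hence $Rq_*(\cF\otimes P)=0$ by (B), and base change gives $H^*(K,(\cF\otimes P)|_K)=0$. This shows that $\cF|_K$ is homogeneous.

Let $Y$ be a connected component of $X_b$ and $h:Y\rightarrow K$ the induced morphism. As $b$ is general, $Y$ is of general type, and the components of a general fiber of $Y\rightarrow h(Y)$ satisfy (C1') and (C2'). The direct summand $\cE=R^jh_*\omega_Y$ of $\cF|_K$ is homogeneous, and it is nonzero because $H^j(F,K_F)\neq0$. By (B) it is locally free, so $h$ is surjective.

\medskip
\noindent{\bf Step 2. The family $h$ is birationally a fiber bundle.}
\medskip

The geometric generic fiber of $h$ is isomorphic, as an abstract scheme, to a very general fiber. So the generic fiber has a smooth canonical model by (C1'). We spread this model out and replace $Y$ by a smooth projective compactification over $K$. This birational change does not affect $\cE$, by Grauert--Riemenschneider vanishing. Now there is a dense Zariski open set $U\subset K$ over which $h$ is smooth, $h^1(Y_t,T_{Y_t})$ is constant, and every component of every fiber $Y_t$ has ample canonical bundle and satisfies (C1') and (C2').

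Let $\theta_1,\dots,\theta_r$ be the forms of Lemma \ref{forms}. Since they are closed, their restrictions to the fibers are flat sections for the Gauss--Manin connection, locally on $U$. They span $H^{n,j}(Y_t)$ for each $t\in U$, so by (E) every Kodaira--Spencer class annihilates $H^{n,j}(Y_t)$. Condition (C1'), applied to each component of $Y_t$, shows that these classes vanish. By (E) again, $Y_U\rightarrow U$ is an analytic fiber bundle. Fix $t\in U$ and write $W=Y_t$.

\medskip
\noindent{\bf Step 3. The bundle becomes trivial after an isogeny.}
\medskip

Since the fibers are canonically polarized, the group $G=\Aut(W)$ is finite and $I=\Isom_U(W\times U,Y_U)$ is a scheme of finite type over $U$. By Step 2, $I\rightarrow U$ is an \'etale $G$-cover. Let $\rho:\pi_1(U,t)\rightarrow G$ be its monodromy. The monodromy on the cohomology of $W$ is induced by $\rho$.

The group $G$ acts faithfully on $H^{n,j}(W)$. Indeed, every component of $W$ contributes a nonzero summand to this space. An automorphism that acts trivially must therefore preserve each component, and it is the identity on each by (C2').

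A loop $\gamma$ in $U$ which is contractible in $K$ lifts to a loop in $\wK$. Its monodromy thus fixes the classes $[\theta_i|_W]$, which span $H^{n,j}(W)$, and so $\rho(\gamma)=1$. Hence $\rho$ factors through the surjection $\pi_1(U,t)\rightarrow\pi_1(K,t)$. As $G$ is finite, there is an isogeny $K'\rightarrow K$ such that $I$ becomes trivial over $U'=U\times_KK'$. This means that
$$Y\times_KU'\simeq W\times U'.$$
For a component $V$ of $W$, we obtain a dominant generically finite rational map $V\times K'\dashrightarrow Y$. Therefore
\begin{equation}\label{kodaira}
\kappa(Y)\leq\kappa(V\times K')=n=\dim Y-\dim K.
\end{equation}
Since $Y$ is of general type, $\dim K=0$.
\end{proof}

\begin{rema}\label{nonzero}
The nonvanishing of $H^j(F,K_F)$ follows from the other hypotheses, unless $H^1(V,T_V)=0$ and $\Aut(V)$ is trivial. If $H^j(F,K_F)=0$, then $R^jf_*\omega_X=0$ by Koll\'ar's torsion-freeness theorem \cite[Theorem 2.1]{K1}, and the support locus is empty. So, for $A\neq0$, making this assumption explicit excludes no case in which the conclusion holds.
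\end{rema}

When $F$ is a point and $j=0$, conditions (C1') and (C2') are automatic, so we have also recovered the case $\dim F=0$ of Theorem \ref{low}. The same argument gives a bound when $X$ is not of general type.

\begin{coro}
In Theorem \ref{general}, assume that $F$, rather than $X$, is of general type. Then the translates through the origin of the components of $V^0(R^jf_*\omega_X)$ generate an abelian subvariety of $\Pic^0(A)$ of codimension at most $\dim X-\kappa(X)$.
\end{coro}

\begin{proof}
This codimension is $\dim K$. The proof of (\ref{kodaira}) did not use that $X$ or $Y$ is of general type. Easy addition then gives $\kappa(X)\leq\kappa(Y)+\dim S\leq\dim X-\dim K$.
\end{proof}

\end{document}
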